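\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Diffusion $K$-means at the minimax separation]{Diffusion $K$-means on smooth manifolds: exact recovery at the minimax separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study exact recovery of clusters sampled from closed submanifolds of H\"older smoothness $\beta\ge2$. If the $k$-th manifold has dimension $q_k$ and carries $n_k$ of the $n$ points, put $r_k=(\log n/n_k)^{1/q_k}$. Chen and Yang proved that the semidefinite relaxation of diffusion $K$-means is exact at separations of order $\sqrt{\log n}\max_k r_k$. We construct weights, in polynomial time, for which it is exact once manifolds $k$ and $l$ are $C\min(r_k,r_l)^\beta$ apart. For equal dimensions $q$ and comparable sizes this is $(\log n/n)^{\beta/q}$, whereas the best earlier guarantee we know for any method needs a diverging multiple of $(\log n/n)^{2/q}$. A lower bound shows that our rate is optimal, including the logarithm. Mixed dimensions exhibit a phase transition. For two clusters of comparable sizes with $q_1\le q_2$, the minimax separation is $(\log n/n)^{\beta/q_1}$ if $q_2/q_1<1+1/\beta$, and no separation is needed if $q_2/q_1>1+1/\beta$.
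\end{abstract}
\maketitle

\section{Introduction}

This paper asks how close several smooth submanifolds may be if every point sampled from them is to be assigned to the right one.

\subsection{Problem formulation}

Let $\cM_1,\dots,\cM_K\subset\bR^p$ be compact connected submanifolds without boundary, of dimensions $q_k\ge1$, and let $\mu_k$ be a probability measure on $\cM_k$. The set $[n]=\{1,\dots,n\}$, $n\ge2$, has an unknown partition $G_1^*,\dots,G_K^*$ with $|G_k^*|=n_k$. We observe independent points $X_1,\dots,X_n$, where $X_i\sim\mu_k$ for $i\in G_k^*$. \emph{Exact recovery} means returning this partition. Write
\[
\delta_{kl}=\dist(\cM_k,\cM_l),\qquad \delta=\min_{k\ne l}\delta_{kl},\qquad
r_k=\Big(\frac{\log n}{n_k}\Big)^{1/q_k},\qquad \bar r=\max_k r_k .
\]
When $\log n_k\asymp\log n$, as we assume in this introduction, $r_k$ is the order of the largest hole in the sample on $\cM_k$.

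Chen and Yang \cite{CY} introduced diffusion $K$-means for this problem, together with a semidefinite programming (SDP) relaxation. Their main theorem \cite[Theorem 4.1]{CY} gives exact recovery for Gaussian weights of bandwidth $h\gtrsim\bar r$, under a condition that forces $\delta\gtrsim h\sqrt{\log n}$. It therefore needs
\begin{equation}\label{eq:CY}
\delta\gtrsim \bar r\sqrt{\log n}.
\end{equation}
In particular, the gaps between manifolds must exceed the holes in the sparsest sample.

\subsection{Our contributions}

We keep the diffusion affinity and the SDP of \cite{CY} and change the weights. Two points are linked only if they lie close to one polynomial patch, every part of which passes close to some data point. A Remez inequality shows that such a patch follows a single manifold, even where several manifolds are much closer to each other than neighbouring sample points are. Densely sampled clusters are treated first and then set aside, so each pair of clusters is resolved at the finer of its two scales. Our results are as follows.

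\begin{enumerate}
\item For manifolds of smoothness $\beta\ge2$, condition \eqref{eq:CY} is replaced by $\delta_{kl}\gtrsim\min(r_k,r_l)^\beta$ (Theorem~\ref{thm:main}). The case $\beta=2$ needs no more regularity than \cite{CY}. The dimensions and sizes of the clusters are unknown, and the constants do not depend on $p$.
\item A pair with $q_k<q_l$ needs no separation if $r_k$ is polynomially smaller than $r_l$ and
\begin{equation}\label{eq:Theta}
\Theta_{kl}:=n_l\,r_k^{\beta(q_l-q_k)}
\end{equation}
tends to zero. One manifold may then even lie inside the other.
\item If $q_k\le q_l$ and $\Theta_{kl}$ grows polynomially, no method succeeds at separation $c\min(r_k,r_l)^\beta$ (Theorem~\ref{thm:lower}). This covers all pairs of equal dimension.
\item For the original Gaussian weights, the factor $\sqrt{\log n}$ in \eqref{eq:CY} can be removed (Theorem~\ref{thm:gauss}).
\end{enumerate}

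\subsection{Related work}

Among methods that threshold pairwise distances, Arias-Castro \cite{AC} proved exact recovery for single linkage when $\delta\gg\bar r$, and showed that this is nearly optimal for sets with no smoothness. The recent analysis of mutual nearest neighbour graphs in \cite{KDZ} works at the same scale. Ling and Strohmer \cite{LS} give deterministic conditions for the exactness of related SDPs.

The closest work, and the strongest separation guarantee we know, is due to Arias-Castro, Chen and Lerman \cite{ACL}. For $C^2$ manifolds of one dimension $q$ and comparable sample sizes, their Theorem~1 gives exact recovery when $\delta\gg(\log n/n)^{2/q}$. They also allow noise and outliers, which we do not. The idea of linking points through a common local fit is taken from their paper. They discuss mixed dimensions, and in their Section~4.4 they suggest, without a proof, that polynomial fits should need less separation on smoother manifolds. Theorem~\ref{thm:main} confirms this in the noiseless model, with a different construction. For $\beta=2$ it removes their diverging factor and their restrictions on dimensions and sizes.

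For a single manifold, local polynomials attain the Hausdorff rate $(\log n/n)^{\beta/q}$ \cite{AL}; see \cite{KZ} for the necessity of the logarithm when $\beta=2$. Those fits use points known to come from one manifold. Aamari and Berenfeld \cite{AB} estimate unions of $C^2$ manifolds by detecting and removing layers in order of dimension, and our removal of clusters is in the same spirit. They label points by dimension, with a vanishing fraction of errors. Manifolds that intersect at a positive angle are studied in \cite{ALZ,GHL,CL}, where the guarantees concern points away from the intersections or the spectrum of a graph Laplacian.

\subsection{Notation}

We write $\|\cdot\|$ for Euclidean and operator norms and $B(z,\rho)$ for a closed ball. For a matrix, $\|A\|_\infty=\max_{ij}|A_{ij}|$ and $\|A\|_1=\sum_{ij}|A_{ij}|$, and $\langle A,Z\rangle=\tr(A^TZ)$. The cardinality or volume of a set $E$ is $|E|$. We often identify an index $i$ with the point $X_i$.

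Section~\ref{sec:prelim} describes the model and a polynomial inequality. Section~\ref{sec:method} defines the estimator, Section~\ref{sec:main} states the results, and Section~\ref{sec:proofs} proves them. Three standard lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Smooth submanifolds}

Fix $\beta\ge2$ and $L\ge1$, and let $m=\lceil\beta\rceil-1$.

\begin{defn}\label{def:class}
The class $\cP(q,\beta,L)$ consists of the probability measures with a density in $[1/L,L]$ on a compact connected $q$-dimensional submanifold $\cM\subset\bR^p$ with the following property. For each $x\in\cM$, with tangent space $T_x$, there is a map $f_x:T_x\cap B(0,1/L)\to T_x^\perp$ such that
\begin{enumerate}
\item the graph $\{x+v+f_x(v)\}$ is contained in $\cM$ and contains $\cM\cap B(x,1/L)$;
\item $f_x(0)=0$, $Df_x(0)=0$, $\|D^jf_x\|\le L$ for $2\le j\le m$, and $D^mf_x$ is H\"older continuous with exponent $\beta-m$ and constant $L$.
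\end{enumerate}
\end{defn}

For $\beta=2$ this is the usual local description of a closed manifold with reach bounded below, which is the setting of \cite[Section 4]{CY}. The density need not be continuous. If $p_x$ is the Taylor polynomial of $f_x$ of degree $m$ at $0$, then
\begin{equation}\label{eq:taylor}
\|Df_x(v)\|\le1,\qquad \|f_x(v)-p_x(v)\|\le L\|v\|^\beta\qquad(\|v\|\le 1/L).
\end{equation}

\begin{lem}[Volumes and coverings]\label{lem:vol}
There is $C_0=C_0(d,L)\ge1$ such that the following hold for $\mu\in\cP(q,\beta,L)$ with $q\le d$. Every ball of radius $\rho$ has mass at most $C_0\rho^q$. If $\rho\le1/L$, every such ball centred on $\cM$ has mass at least $\rho^q/C_0$, and $\cM$ is covered by at most $2^dC_0\rho^{-q}$ of them.
\end{lem}

\subsection{A discrete Remez inequality}

Divide $[-1,1]^d$ into $N^d$ closed cubes of side $2/N$, called \emph{cells}. The next lemma follows from the Brudnyi--Ganzburg inequality \cite{BG}. More general discrete versions are due to Yomdin \cite{Yom}.

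\begin{lem}[Remez inequality for cells]\label{lem:remez}
Given $d,D\ge1$ and $\theta\in(0,1]$, there are $N\ge2$ and $\Gamma\ge1$, independent of $p$, with the following property. Let $P:\bR^d\to\bR^p$ be a polynomial map of degree at most $D$. If at least $\theta N^d$ cells each contain a point where $\|P\|\le a$, then $\|P\|\le\Gamma a$ on $[-1,1]^d$.
\end{lem}

\section{Diffusion $K$-means with polynomial patches}\label{sec:method}

\subsection{The semidefinite relaxation}

Let $W\in[0,1]^{n\times n}$ be symmetric with unit diagonal. Let $D$ be the diagonal matrix of its row sums and $P=D^{-1}W$. For an integer $t\ge1$, the matrix $A=P^{2t}D^{-1}$ is the Gram matrix of the diffusion map \cite{CoL}. Following \cite{CY,PW}, consider the program
\begin{equation}\label{eq:sdp}
\max\big\{\langle A,Z\rangle:\ Z=Z^T,\ Z\succeq0,\ Z\ge0,\ Z\one=\one,\ \tr Z=K\big\}.
\end{equation}
The true partition corresponds to the feasible point $Z^*$ with $Z^*_{ij}=1/n_k$ for $i,j\in G_k^*$ and all other entries zero. We call \eqref{eq:sdp} \emph{exact} if $Z^*$ is its unique maximizer.

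\subsection{Patch weights}

Let $d$ be an upper bound on the dimensions. The construction has three further parameters $N$, $\Lambda$ and $k_0$.

\begin{defn}\label{def:patch}
Let $R>0$, $\varepsilon=LR^\beta$ and $U\subset[n]$. A \emph{patch at scale $R$} is a polynomial map $\Phi:[-1,1]^d\to\bR^p$ of degree at most $m$ with image in $B(\Phi(0),3R)$. An index $j\in U$ is a \emph{witness} for a cell $Q$ if $\dist(X_j,\Phi(Q))\le\varepsilon$. The patch is \emph{filled} if every cell has a witness. Two indices of $U$ are \emph{linked} if both are witnesses for cells of one filled patch.
\end{defn}

A patch may be degenerate, and one point may be a witness for many cells. For this reason the dimensions $q_k$ never have to be estimated.

\begin{alg}\label{alg}
Start with $U=[n]$ and $W=I_n$. While $|U|\ge k_0$, repeat the following steps.
\begin{enumerate}
\item Among balls centred at a point of $U$ and containing at least $k_0$ points of $U$, find one of smallest radius. Call it $B$, call its radius $\varrho$, and put $R=\Lambda\varrho$.
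\item Form the graph of links on $U$ at scale $R$. Let $H$ be a connected component with the largest number of points in $B$.
\item For linked $i,j\in H$ set $W_{ij}=\exp\{-\|X_i-X_j\|^2/(2R^2)\}$. Remove $H$ from $U$.
\end{enumerate}
\end{alg}

\section{Main results}\label{sec:main}

\subsection{Exact recovery with patch weights}

In the next theorem, $\cE$ lists the pairs for which no separation is assumed. It may be empty.

\begin{thm}[Exact recovery]\label{thm:main}
Fix integers $d,J\ge1$ and numbers $\beta\ge2$, $L\ge1$, $\alpha>0$, $\xi\ge1$. There are constants $N,\Lambda,C_2,C_*,C,M$, depending only on these, for which the following holds. Suppose that $\mu_k\in\cP(q_k,\beta,L)$, $q_k\le d$ and $n_k\ge M\log n$ for all $k$. Suppose that no ball of radius $C_*\bar r$ meets more than $J$ of the manifolds, which is automatic if $K\le J$. Let $\cE$ be any set of pairs $(k,l)$ with $q_k<q_l$ and $r_k\le n^{-\alpha}r_l$, and assume that
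\begin{equation}\label{eq:sep}
\delta_{kl}\ge C_*\min(r_k,r_l)^\beta\qquad\text{whenever }k\ne l\text{ and }(k,l),(l,k)\notin\cE .
\end{equation}
Run Algorithm~\ref{alg} with $k_0=\lceil JC_2\log n\rceil$. Then, with probability at least
\[
1-n^{-\xi}-C\sum_{(k,l)\in\cE}\Theta_{kl},
\]
the sets it removes are the true clusters, and \eqref{eq:sdp} is exact for every $t\ge4n^3\log n$. On the same event, $W$ is computed in $O((p+K)n^2)$ operations on real numbers.
\end{thm}

\begin{rem}[The roles of the weights and of $t$]
The gain over \cite{CY} comes from the weights. On the event of the theorem $W$ is block diagonal, so the partition and $K$ can also be read off without solving \eqref{eq:sdp}. Our bound on $t$ is cruder than that of \cite{CY}, but computing $A$ takes only $O(\log t)$ matrix products. The constants, including the one in the running time, are large, and we make no claim of practical efficiency.
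\end{rem}

\subsection{Optimality}

\begin{thm}[Minimax lower bound]\label{thm:lower}
Fix $\beta\ge2$, $1\le q_1\le q_2<p$ and $\eta\in(0,1)$. There are $L_0=L_0(\beta,q_1,q_2)$ and $c=c(\beta,\eta)>0$ such that the following holds for all large $n$. Let $n_1+n_2=n$ and suppose that
\[
\min(n_1,n_2)\ge n^\eta,\qquad \Theta_{12}\ge n^\eta .
\]
Then for every estimator there are $\mu_k\in\cP(q_k,\beta,L_0)$, $k=1,2$, with $\delta_{12}\ge c\min(r_1,r_2)^\beta$, and a partition with sizes $n_1,n_2$, for which the probability of exact recovery is at most $n^{-\eta}$.
\end{thm}

The estimator may know the dimensions and sizes. If $q_1=q_2$, then $\Theta_{12}=n_2$, so the two theorems match for all polynomial sample sizes, however unbalanced. For comparable sizes they give a phase transition in the ratio of dimensions.

\begin{cor}[Comparable sizes]\label{cor}
Fix $K$, $\beta$, $L$ and the dimensions. Let $\mu_k\in\cP(q_k,\beta,L)$ and $n_k\asymp n$ for all $k$.
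\begin{enumerate}
\item For a large constant $C'$, the program \eqref{eq:sdp} with patch weights is exact with probability tending to one if
\[
\delta_{kl}\ge C'\Big(\frac{\log n}{n}\Big)^{\beta/q_k}\qquad\text{for all }k\ne l\text{ with }1\le\frac{q_l}{q_k}\le1+\frac1\beta .
\]
Pairs whose ratio of dimensions exceeds $1+1/\beta$ may be in any position.
\item Let $K=2$, $L\ge L_0$, $q_2<p$ and $1\le q_2/q_1<1+1/\beta$. If $C'$ is a small enough constant, then under the same separation condition the worst-case probability of exact recovery tends to zero for every estimator.
\end{enumerate}
\end{cor}

\begin{rem}[What is left open]
We do not determine the threshold when $\Theta_{12}=n^{o(1)}$ and does not tend to zero. This includes comparable sizes with $q_2/q_1=1+1/\beta$. Nor do we determine it when $\Theta_{12}\to0$ and $r_1$ is not polynomially smaller than $r_2$. In both cases \eqref{eq:sep} is still sufficient.
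\end{rem}

\subsection{Exact recovery with Gaussian weights}

The estimator of \cite{CY} reaches the single linkage rate $\delta\gtrsim\bar r$ without modification, if the bandwidth is taken below the size of the holes.

\begin{thm}[Gaussian weights]\label{thm:gauss}
Fix $d$, $L$ and $\xi\ge1$. There are $C_1,M$, depending only on these, such that the following holds. Let $\mu_k\in\cP(q_k,2,L)$, $q_k\le d$ and $n_k\ge M\log n$ for all $k$, and let $W_{ij}=\exp\{-\|X_i-X_j\|^2/(2h^2)\}$. If
\[
C_1\bar r\le h\sqrt{\log n}\le\delta/5\qquad\text{and}\qquad n^6\le t\le n^8,
\]
then \eqref{eq:sdp} is exact with probability at least $1-n^{-\xi}$.
\end{thm}

\section{Proofs}\label{sec:proofs}

The assumption $n_k\ge M\log n$ gives $\bar r\le M^{-1/d}$ and $n\ge M\log2$. We choose $M$ last. Thus we may assume that $\bar r$ is small and $n$ is large in terms of all other constants.

\subsection{Proof of Theorem~\ref{thm:main}}

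We fix an event of high probability and then argue deterministically. Put $s_0=\lceil3(\xi+3)/\alpha\rceil$.

\begin{lem}[Sampling]\label{lem:sample}
There are $C_1,C_2\ge1$, depending only on $d,L,\xi$, such that with probability at least $1-n^{-\xi}$ the following hold for every $k$.
\begin{itemize}
\item[(E1)] Every point of $\cM_k$ is within $C_1r_k$ of a point of $G_k^*$. Consequently, $G_k^*$ is connected by edges of length at most $2C_1r_k$.
\item[(E2)] Every ball of radius $r_k$ contains fewer than $C_2\log n$ points of $G_k^*$.
\item[(E3)] Every ball of radius $n^{-\alpha/2}r_k$ contains at most $s_0$ points of $G_k^*$.
\end{itemize}
\end{lem}

Take $N$ and $\Gamma$ from Lemma~\ref{lem:remez} with degree $m^2$ and $\theta=1/(Js_0)$, and set
\begin{gather*}
\Lambda=C_1N\sqrt d,\qquad C_3=2^{d+2}C_0JC_2,\\
\Gamma'=(\Gamma+1)(8^\beta+2),\qquad C_*=2(\Gamma'+1)L(\Lambda C_3)^\beta .
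\end{gather*}
We may assume that $C_*\bar r\le1/L$, that $4\Lambda C_3\le n^{\alpha/2}$, and that $n_k\ge k_0$ for all $k$. We need one more event.
\begin{itemize}
\item[(E4)] For all $(k,l)\in\cE$ and $j\in G_l^*$, we have $\dist(X_j,\cM_k)\ge C_*r_k^\beta$.
\end{itemize}
Let $\rho=C_*r_k^\beta$. By Lemma~\ref{lem:vol}, the $\rho$-neighbourhood of $\cM_k$ is covered by $2^dC_0\rho^{-q_k}$ balls of radius $2\rho$. Its $\mu_l$-mass is therefore at most $4^dC_0^2\rho^{q_l-q_k}$. Hence (E4) fails with probability at most $C\sum_\cE\Theta_{kl}$. Assume (E1)--(E4) from now on.

\medskip\noindent\textbf{One round of the algorithm.}
Suppose that a round starts with $U=\bigcup_{k\in\cK}G_k^*$ for a nonempty $\cK\subset[K]$, as the first round does. Let $r_*=\min_{k\in\cK}r_k$, attained at $k$. Cover $\cM_k$ by balls of radius $C_3r_*/2$ as in Lemma~\ref{lem:vol}. One of them contains at least
\[
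\frac{n_k(C_3r_*/2)^{q_k}}{2^dC_0}\ge2JC_2\log n\ge k_0
\]
points of $G_k^*$. Recentring at one of these points shows that $\varrho\le C_3r_*$. By the choice of $C_*$,
\begin{equation}\label{eq:scales}
8R\le C_*r_*\le1/L,\qquad \varepsilon=LR^\beta\le R,\qquad (\Gamma'+1)\varepsilon<C_*r_*^\beta .
\end{equation}
The next two lemmas describe the links in such a round. They are proved in Sections~\ref{sec:pure} and~\ref{sec:conn}.

\begin{lem}[No links between clusters]\label{lem:pure}
All witnesses of a filled patch belong to one cluster.
\end{lem}

\begin{lem}[Links within dense clusters]\label{lem:conn}
Let $k\in\cK$ satisfy $r_k\le\varrho$. Then $2C_1r_k\le R$, and any two points of $G_k^*$ at distance at most $2C_1r_k$ are linked.
\end{lem}

The ball $B$ meets at most $J$ manifolds, so some cluster $k\in\cK$ has at least $C_2\log n$ points in $B$. Every such cluster has $r_k<\varrho$ by (E2). By (E1) and the two lemmas, every such cluster is a connected component of the graph of links. It follows that $H$ has at least $C_2\log n$ points in $B$. By Lemma~\ref{lem:pure}, $H$ lies in one cluster. That cluster is then a component, so it equals $H$.

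By induction the algorithm removes exactly the true clusters. All weights between clusters vanish, and each cluster is connected by edges of weight at least $e^{-1/2}$. Exactness follows from the next lemma, proved in Section~\ref{sec:sdp}, with $w=e^{-1/2}$ and $\kappa=0$.

\begin{lem}[Deterministic condition for exactness]\label{lem:sdp}
Let $n\ge36$ and $0<w\le1$. Suppose that each $G_k^*$ is connected by edges of weight at least $w$, and that all weights between clusters are at most $\kappa$. If $t\ge2w^{-1}n^3\log n$ and $t\kappa\le n^{-4}$, then \eqref{eq:sdp} is exact.
\end{lem}

\noindent\textbf{Running time.}
All pairwise distances are computed once, in $O(pn^2)$ operations. There are $K$ rounds, and it suffices to find the links of a round in $O(n^2)$ operations.

If $i$ is a witness of a patch, all its other witnesses lie in $B(X_i,8R)$. This ball meets at most $J$ manifolds, and $8R\le C_*r_l$ for all $l\in\cK$. By the mass bounds of Lemma~\ref{lem:vol}, its intersection with $\cM_l$ is covered by $O(1)$ balls of radius $r_l$. By (E2) it contains $O(\log n)$ points of $U$. There are thus $n(\log n)^{O(1)}=O(n^2)$ ways to choose a pair $i,j$ and a candidate witness for each cell.

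For each choice we must decide whether a suitable patch exists. Orthogonal projection onto the affine hull of the $N^d+2$ chosen points preserves all the requirements of Definition~\ref{def:patch}. We may therefore ask instead for an isometric copy of these points in $\bR^{N^d+1}$ and a patch there. This is a fixed first-order statement over the reals, with the squared distances, $R$ and $\varepsilon$ as parameters. By the Tarski--Seidenberg theorem it is equivalent to a fixed Boolean combination of polynomial inequalities in those parameters, which is checked in $O(1)$ operations. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We construct a prior under which many pairs of points can exchange labels without changing the data. Let $q'=q_2-q_1$. We work in a subspace of $\bR^p$ with coordinates $(x,y,z)\in\bR^{q_1}\times\bR^{q'}\times\bR$. If $q'=0$, the coordinate $y$ and the variables $f,\zeta$ below are absent. Put
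\[
a=\eta/8,\qquad s=a\min(r_1,r_2),\qquad \Delta=s^\beta,
\]
and let $S$ be the largest odd multiple of $s$ not exceeding $ar_1$. Then $ar_1/3\le S\le ar_1$, and $S\to0$ as $n\to\infty$.

\medskip\noindent\textbf{The prior.}
The \emph{large cubes} are the cubes $I\subset\bR^{q_1}$ of side $S$ with centres $c_I\in S\bZ^{q_1}\cap[-1,1]^{q_1}$. There are at least $S^{-q_1}$ of them. The \emph{small cubes} are the cubes $b\subset\bR^{q_2}$ of side $s$ with centres $c_b\in s\bZ^{q_2}$. Since $S/s$ is odd, each $I\times\bR^{q'}$ is a union of small cubes. The \emph{core} of a cube is the concentric cube of half its side. We ignore boundaries of cubes, which are null sets.

In each dimension, fix a smooth function $\phi$ supported inside the centred unit cube and equal to $1$ on its core. Define
\[
f(x)=\sum_I\zeta_I\,\phi\Big(\frac{x-c_I}{S}\Big),\qquad
g(x,y)=\Delta\sum_b\sigma_b\,\phi\Big(\frac{(x,y)-c_b}{s}\Big),
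\]
where the $\zeta_I$ are uniform on $[-S^\beta,S^\beta]^{q'}$, the $\sigma_b$ are uniform on $\{0,1\}$, and all are independent. For each $q$, fix a smooth convex body in $\bR^q\times[0,1]$ containing $[-3,3]^q\times[0,1]$, and let $\Sigma_q$ be its boundary. Over $[-2,2]^q$ it consists of the two flat faces $z=0$ and $z=1$. Let $\mu_k$ be the image of the uniform distribution on $\Sigma_{q_k}$ under $\Psi_k$, where
\[
\Psi_1(x,z)=\big(x,f(x),\Delta+z+g(x,f(x))\big),\qquad
\Psi_2(x,y,z)=\big(x,y,-z+g(x,y)\big).
\]

For $j\le m+1$ we have $\|D^jf\|=O(S^{\beta-j})$ and $\|D^jg\|=O(s^{\beta-j})$. Hence $f$ and $g$ have bounded H\"older norms of order $\beta$, and their $C^1$ norms tend to zero, uniformly in $\zeta$ and $\sigma$. So $\Psi_k$ differs from a fixed linear isometry by a map with the same two properties. The inverse function theorem, applied in finitely many charts of $\Sigma_{q_k}$, gives $\mu_k\in\cP(q_k,\beta,L_0)$ for large $n$. The function $z-g(x,y)$ is $2$-Lipschitz, is at least $\Delta$ on $\cM_1$, and is at most $0$ on $\cM_2$. Therefore
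\[
\delta_{12}\ge\Delta/2=(a^\beta/2)\min(r_1,r_2)^\beta .
\]

Independently of $\zeta$ and $\sigma$, draw labels $\ell\in\{1,2\}^n$ uniformly among those with $n_1$ ones, and then independent uniform points $Y_i\in\Sigma_{q_{\ell_i}}$. The data are $X_i=\Psi_{\ell_i}(Y_i)=(x_i,y_i,z_i)$. Let $\mathcal S$ be the event that the estimator returns the true partition. It suffices to prove $\Prob(\mathcal S)\le n^{-\eta}$, since the same bound then holds conditionally on some value of $(\ell,\zeta,\sigma)$.

\medskip\noindent\textbf{Exchanging two labels.}
Let $V_I$ be the set of $(x,y)$ such that $x$ is in the core of $I$, $y\in[-S^\beta,S^\beta]^{q'}$, and $(x,y)$ is in the core of a small cube. At least a third of any interval centred on $s\bZ$ lies within $s/4$ of $s\bZ$. Thus
\begin{equation}\label{eq:window}
|V_I|\ge3^{-q_2}(S/2)^{q_1}(2S^\beta)^{q'} .
\end{equation}
Call $i$ \emph{ambiguous} if there are a large cube $I$ and a small cube $b$ such that
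\begin{itemize}
\item $(x_i,y_i)\in V_I\cap b$ and $z_i=\Delta$;
\item no $j\ne i$ has $(x_j,y_j)\in b$;
\item no $j\ne i$ with label $1$ has $x_j\in I$.
\end{itemize}
In that case $Y_i$ lies on the face $z=0$. If $\ell_i=1$, then $\sigma_b=0$ and $y_i=\zeta_I$. If $\ell_i=2$, then $\sigma_b=1$.

Let $E_{\{i,j\}}$ be the event that $i$ and $j$ are ambiguous and have different labels. On this event, say that $i$ has label $1$ and cubes $I,b$, and that $j$ has label $2$ and cubes $I',b'$. Then $I\ne I'$ and $b\ne b'$. Define a map $\tau$ of the latent variables $(\ell,\zeta,\sigma,Y)$ by exchanging the two labels and making the simultaneous replacements
\[
Y_i\leftarrow(x_i,\zeta_I,0),\quad Y_j\leftarrow(x_j,0),\quad
\zeta_I\leftarrow\zeta_{I'},\quad\zeta_{I'}\leftarrow y_j,\quad
\sigma_b\leftarrow1,\quad\sigma_{b'}\leftarrow0 .
\]
The points $X_i$ and $X_j$ do not move. By the last two conditions for ambiguity, no other data point depends on the altered variables. So $\tau$ preserves the data, maps $E_{\{i,j\}}$ to itself, and is an involution. For fixed $I,I',b,b'$ it permutes the continuous coordinates $(x_i,x_j,y_j,\zeta_I,\zeta_{I'})$. Their joint density is the constant $|\Sigma_{q_1}|^{-1}|\Sigma_{q_2}|^{-1}(2S^\beta)^{-2q'}$ both before and after the exchange. The labels and the $\sigma_b$ are uniform. Hence $\tau$ preserves probability.

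On $\tau(\mathcal S\cap E_{\{i,j\}})$, the estimator returns the true partition with $i$ and $j$ exchanged. For $n\ge5$ these events are disjoint for different pairs $\{i,j\}$. If $T_k$ is the number of ambiguous indices with label $k$, we obtain
\begin{equation}\label{eq:switch}
\mathbb E[1_{\mathcal S}T_1T_2]=\sum_{\{i,j\}}\Prob(\mathcal S\cap E_{\{i,j\}})\le1 .
\end{equation}

\medskip\noindent\textbf{Counting ambiguous points.}
First replace the two sample sizes by independent Poisson variables with means $n_1$ and $n_2$. The mean number of points with label $1$ over a large cube is at most $n_1S^{q_1}\le a\log n$. The mean number with label $2$ over a small cube in $[-2,2]^{q_2}$ is at most $n_2s^{q_2}\le a\log n$. Below, $c'>0$ denotes constants independent of $n$.

A large cube $I$ carries an ambiguous point of label $1$ if it carries exactly one point of label $1$, that point comes from the lower face and lies over $V_I$, and its small cube has $\sigma_b=0$ and carries no point of label $2$. These events are independent for different $I$. By \eqref{eq:window}, each has probability at least
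\[
n^{-a}\,\frac{n_1|V_I|}{|\Sigma_{q_1}|(2S^\beta)^{q'}}\cdot\frac12\,n^{-a}\ge c'n^{-2a}n_1S^{q_1}.
\]
So $T_1$ dominates a sum of independent Bernoulli variables with mean at least $c'n^{3\eta/4}$.

Call a large cube \emph{empty} if it carries no point of label $1$. The number of empty cubes is binomial with mean at least $S^{-q_1}n^{-a}\ge n^{7\eta/8}/\log n$. Condition on the points $Y_i$ with label $1$, and suppose that at least $S^{-q_1}n^{-a}/2$ cubes are empty. The small cubes $b$ over empty cubes $I$ then carry ambiguous points of label $2$ independently, with probabilities at least $n^{-a}n_2|V_I\cap b|/(2|\Sigma_{q_2}|)$. By \eqref{eq:window} and $S\ge ar_1/3$, these probabilities sum to at least
\[
c'n^{-2a}n_2r_1^{\beta q'}=c'n^{-2a}\Theta_{12}\ge c'n^{3\eta/4}.
\]

A sum of independent Bernoulli variables with mean $\lambda$ is less than $\lambda/2$ with probability at most $e^{-\lambda/8}$. Applying this three times, we get $T_1,T_2\ge2n^{\eta/2}$ for large $n$, except with probability $3\exp(-n^{\eta/2})$. The Poisson sample sizes equal $(n_1,n_2)$ with probability at least $1/(e^2n)$. In the original model the exceptional probability is therefore at most $3e^2n\exp(-n^{\eta/2})$. By \eqref{eq:switch},
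\[
\Prob(\mathcal S)\le\tfrac14n^{-\eta}+3e^2n\exp(-n^{\eta/2})\le n^{-\eta}
\]
for large $n$. \qed

\subsection{Proof of Corollary~\ref{cor}}

Take $J=K$, $d=\max_kq_k$ and $\alpha=d^{-2}$. If $q_k<q_l$, then $1/q_k-1/q_l>\alpha$, so $r_k\le n^{-\alpha}r_l$ for large $n$. For $q_k\le q_l$,
\[
\min(r_k,r_l)\asymp(\log n/n)^{1/q_k},\qquad
\Theta_{kl}\asymp n(\log n/n)^{\beta(q_l/q_k-1)} .
\]
Thus $\Theta_{kl}\to0$ if $q_l/q_k>1+1/\beta$. Part (1) is Theorem~\ref{thm:main} with $\cE$ the set of these pairs. If $q_2/q_1<1+1/\beta$, then $\Theta_{12}$ grows polynomially, and Theorem~\ref{thm:lower} gives part (2). \qed

\subsection{Proof of Theorem~\ref{thm:gauss}}

On the event (E1), each cluster is connected by edges of weight at least $\exp(-2C_1^2\bar r^2/h^2)\ge n^{-2}$. Weights between clusters are at most $\exp\{-\delta^2/(2h^2)\}\le n^{-25/2}$. Apply Lemma~\ref{lem:sdp} with $w=n^{-2}$ and $\kappa=n^{-25/2}$. \qed

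\subsection{Proof of Lemma~\ref{lem:pure}}\label{sec:pure}

Call $k\in\cK$ \emph{sparse} if $r_*\le n^{-\alpha}r_k$. For distinct $k,l\in\cK$, conditions \eqref{eq:sep} and (E4) give
\begin{equation}\label{eq:far}
\dist(X_j,\cM_k)\ge C_*r_*^\beta\quad\text{for all }j\in G_l^*,\qquad\text{unless }(l,k)\in\cE .
\end{equation}
The exception can occur only if $k$ is sparse. Also, $\cE$ never contains both $(k,l)$ and $(l,k)$. Hence points of $U$ in different clusters are at least $C_*r_*^\beta$ apart.

Let $\Phi$ be a filled patch. Its image and its witnesses lie in $B(\Phi(0),4R)$, which meets at most $J$ manifolds by \eqref{eq:scales}. If $l$ is sparse, then $4R\le4\Lambda C_3n^{-\alpha}r_l\le n^{-\alpha/2}r_l$. By (E3), such a cluster supplies at most $s_0$ witnesses. Divide the witnesses into groups, with one group for each cluster that is not sparse and a singleton for each witness from a sparse cluster. There are at most $Js_0$ groups. So one group contains witnesses for at least $N^d/(Js_0)$ cells.

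Suppose that this group is a singleton $\{i\}$. Lemma~\ref{lem:remez}, applied to $\Phi-X_i$, gives $\|\Phi-X_i\|\le\Gamma\varepsilon$ on $[-1,1]^d$. Every witness is then within $(\Gamma+1)\varepsilon<C_*r_*^\beta$ of $X_i$, and so belongs to the cluster of $i$.

Otherwise the group comes from a cluster $k$ that is not sparse. Let $x\in\cM_k$ be one of its points, and let $\pi,\pi^\perp$ be the projections onto $T_x,T_x^\perp$. The patch and its witnesses lie in $B(x,8R)\subset B(x,1/L)$. On $B(x,8R)$ define
\[
F(z)=\pi^\perp(z-x)-f_x(\pi(z-x)),\qquad F_0(z)=\pi^\perp(z-x)-p_x(\pi(z-x)).
\]
By Definition~\ref{def:class} and \eqref{eq:taylor}, $F$ is $2$-Lipschitz and vanishes on $\cM_k\cap B(x,8R)$, and
\[
\dist(z,\cM_k)\le\|F(z)\|,\qquad\|F(z)-F_0(z)\|\le8^\beta\varepsilon .
\]
A cell with a witness in $G_k^*$ therefore contains a point $u$ with $\|F_0(\Phi(u))\|\le(8^\beta+2)\varepsilon$. The map $F_0\circ\Phi$ is a polynomial of degree at most $m^2$. Lemma~\ref{lem:remez} now gives, for every $u\in[-1,1]^d$,
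\[
\dist(\Phi(u),\cM_k)\le\Gamma(8^\beta+2)\varepsilon+8^\beta\varepsilon\le\Gamma'\varepsilon .
\]
Every witness is thus within $(\Gamma'+1)\varepsilon<C_*r_*^\beta$ of $\cM_k$. Since $k$ is not sparse, \eqref{eq:far} shows that every witness belongs to $G_k^*$. \qed

\subsection{Proof of Lemma~\ref{lem:conn}}\label{sec:conn}

We have $C_1r_k\le C_1R/\Lambda=R/(N\sqrt d)$. Since $N\ge2$, this gives $2C_1r_k\le R/\sqrt d$. Fix $i\in G_k^*$ and put $x=X_i$. Let $e_1,\dots,e_{q_k}$ be an orthonormal basis of $T_x$, and let $\pi$ be the projection onto $T_x$. For $u\in[-1,1]^d$ define
\[
v(u)=\frac R{\sqrt d}\sum_{a=1}^{q_k}u_ae_a,\qquad\Phi(u)=x+v(u)+p_x(v(u)).
\]
Then $\|v(u)\|\le R$, and $\|\Phi(u)-\Phi(0)\|\le2R+\varepsilon\le3R$ by \eqref{eq:taylor}. So $\Phi$ is a patch. Definition~\ref{def:class} and \eqref{eq:taylor} also give
\begin{equation}\label{eq:wit}
z\in\cM_k\cap B(x,1/L),\quad\pi(z-x)=v(u)\quad\Longrightarrow\quad\|z-\Phi(u)\|\le\varepsilon .
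\end{equation}

Let $u$ be the centre of a cell $Q$. By (E1), some $X_j$ with $j\in G_k^*$ is within $R/(N\sqrt d)$ of the point $x+v(u)+f_x(v(u))\in\cM_k$. Then $X_j\in B(x,3R)$, and $\pi(X_j-x)=v(u')$ for some $u'$ with $\max_a|u'_a-u_a|\le1/N$. This means that $u'\in Q$, so $j$ is a witness for $Q$ by \eqref{eq:wit}. Hence $\Phi$ is filled. By \eqref{eq:wit} again, every point of $G_k^*$ within $R/\sqrt d$ of $x$ is a witness for some cell. All these points, which include $X_i$, are linked. \qed

\subsection{Proof of Lemma~\ref{lem:sdp}}\label{sec:sdp}

As in \cite{CY}, we compare $A$ with a matrix that is constant on blocks. Let $W_0$ be $W$ with the weights between clusters set to zero, and define $D_0$ and $P_0$ from $W_0$. Put $N_k=\sum_{i,j\in G_k^*}W_{ij}\le nn_k$. Let $A_0$ equal $1/N_k$ on $G_k^*\times G_k^*$ for each $k$, and zero elsewhere.

All degrees of $W$ and $W_0$ lie in $[1,n]$, and corresponding degrees differ by at most $n\kappa$. Each row of $P-P_0$ therefore has $\ell_1$ norm at most $2n\kappa$. Both matrices are stochastic, so a telescoping sum gives
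\[
\|A-P_0^{2t}D_0^{-1}\|_\infty\le4tn\kappa+n\kappa\le5n^{-3}.
\]

Let $\psi$ be an eigenvector of one block of $P_0$, with eigenvalue $\lambda$, that is $D_0$-orthogonal to the constants. Normalize it by $\max_i|\psi_i|=1$. It changes sign, so it varies by at least $1$ along a path of fewer than $n$ edges of weight at least $w$. By the Cauchy--Schwarz inequality,
\[
1-\lambda=\frac{\sum_{i<j}W_{ij}(\psi_i-\psi_j)^2}{\sum_i(D_0)_{ii}\psi_i^2}\ge\frac{w/n}{n^2},
\]
where the sums run over the block. Also $\lambda\ge-1+2/n$, because the diagonal of $P_0$ is at least $1/n$. The spectral decomposition of $D_0^{1/2}P_0D_0^{-1/2}$ now gives $\|P_0^{2t}D_0^{-1}-A_0\|_\infty\le e^{-2tw/n^3}\le n^{-4}$. Since $n\ge36$,
\begin{equation}\label{eq:AA0}
\|A-A_0\|_\infty<1/(7n^2).
\end{equation}

Let $Z$ be feasible for \eqref{eq:sdp}. Put $S_k=\sum_{i\in G_k^*,\,j\notin G_k^*}Z_{ij}$ and $\gamma=\sum_kS_k/n_k=K-\langle Z^*,Z\rangle$. The constraint $Z\one=\one$ gives
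\[
\langle A_0,Z^*-Z\rangle=\sum_kS_k/N_k\ge\gamma/n .
\]
We use the following decomposition, as in \cite{GV,CY}:
\[
Z-Z^*=(I-Z^*)Z(I-Z^*)+E+E^T-EZ^*,\qquad E=Z^*Z-Z^* .
\]
The first term is positive semidefinite with trace $\gamma$, so its $\ell_1$ norm is at most $n\gamma$. A row of $E$ indexed by $G_k^*$ has $\ell_1$ norm $2S_k/n_k$, so $\|E\|_1\le2n\gamma$. Also $\|EZ^*\|_1\le\|E\|_1$, because $Z^*$ is stochastic. Hence $\|Z-Z^*\|_1\le7n\gamma$. If $Z\ne Z^*$, then $\gamma>0$, and \eqref{eq:AA0} yields
\[
\langle A,Z^*-Z\rangle\ge\gamma/n-7n\gamma\|A-A_0\|_\infty>0 .
\]
So $Z^*$ is the unique maximizer. \qed

\appendix
\section{Proofs of technical lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:vol}]
Let $x\in\cM$ and $\rho\le1/L$. The set $\cM\cap B(x,\rho)$ contains the graph of $f_x$ over $\{\|v\|\le\rho/2\}$ and is contained in its graph over $\{\|v\|\le\rho\}$. The Jacobian of the graph map lies in $[1,2^{q/2}]$. This gives both mass bounds for such balls. Any ball of radius $\rho\le1/(2L)$ that meets $\cM$ lies in a ball of radius $2\rho$ centred on $\cM$. For larger $\rho$ the upper bound is trivial once $C_0\ge(2L)^d$. Finally, take a maximal subset of $\cM$ with pairwise distances greater than $\rho$. The balls of radius $\rho$ around its points cover $\cM$. Those of radius $\rho/2$ are disjoint, and each has mass at least $(\rho/2)^q/C_0$.
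\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:remez}]
By taking inner products with unit vectors, we may assume that $P$ is real valued. Let $\Pi=\max_{[-1,1]^d}|P|$. The inequality of \cite{BG} states that $\Pi\le\Gamma_0\sup_E|P|$, with $\Gamma_0=(4d/\theta)^D$, for every measurable $E\subset[-1,1]^d$ of volume at least $\theta2^d$. Let $E$ be the union of the given cells. By Markov's inequality, each partial derivative of $P$ is bounded by $D^2\Pi$ on $[-1,1]^d$. So $\sup_E|P|\le a+2dD^2\Pi/N$. With $N=\lceil4dD^2\Gamma_0\rceil$ we get $\Pi\le\Gamma_0a+\Pi/2$. Take $\Gamma=2\Gamma_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Take $C_1=2^{d+1}C_0(\xi+3)$ and $\rho=C_1r_k/2$. By Lemma~\ref{lem:vol}, $\cM_k$ is covered by at most $n_k$ balls of radius $\rho$ centred on it. Each misses $G_k^*$ with probability at most $\exp(-n_k\rho^{q_k}/C_0)\le n^{-\xi-3}$. If none does, the first assertion of (E1) holds. The second follows because finitely many closed sets that cover a connected set, and all meet it, have a connected intersection graph.

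If a ball of radius $\rho$ contains more than $\nu$ points of $G_k^*$, then one of these has $\nu$ others within distance $2\rho$. This has probability at most
\[
n_k\binom{n_k}{\nu}\big(C_0(2\rho)^{q_k}\big)^\nu\le n_k\big(e\,2^dC_0\,n_k\rho^{q_k}/\nu\big)^\nu .
\]
For (E2), take $\rho=r_k$ and $\nu=\lceil(e^22^dC_0+\xi+3)\log n\rceil$, and choose $C_2$ so that $C_2\log n>\nu$. For (E3), take $\rho=n^{-\alpha/2}r_k$ and $\nu=s_0$; the last bracket is then at most $n^{-\alpha/3}$ for large $n$. In both cases the bound is at most $n_kn^{-\xi-3}$. Summing over $k$ and over the three events gives a failure probability of at most $3n^{-\xi-2}\le n^{-\xi}$.
\end{proof}

\end{document}
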